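# Two reflections: a short proof of the Berk–Trujillo ergodicity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berk and Trujillo proved that the $\mathbb Z$-extension of almost every symmetric interval exchange by $\chi_{(0,1/2)}-\chi_{(1/2,1)}$ is ergodic. We give a short elementary proof, based on the observation that two invariant functions which are mirror images of each other must be equal. It uses no renormalization, rigidity times, essential values or estimates of Birkhoff sums. It also gives an explicit sufficient condition for ergodicity.

## 1. Introduction

Fix $d\ge2$, and let $\lambda=(\lambda_1,\dots,\lambda_d)$ be a positive vector with sum $1$. Put $a_0=0$, $a_j=\lambda_1+\dots+\lambda_j$ and $I_j=[a_{j-1},a_j)$. The *symmetric interval exchange* $T$ with lengths $\lambda$ reverses the order of these intervals:
$$Tx=x+1-a_{j-1}-a_j\qquad(x\in I_j).$$
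Let $f=\chi_{(0,1/2)}-\chi_{(1/2,1)}$. The skew product
$$T_f(x,r)=(Tx,\ r+f(x))$$
on $[0,1)\times\mathbb Z$ preserves the product of Lebesgue measure and counting measure.

**Theorem 1** (Berk–Trujillo [BT]). *For every $d\ge 2$ and Lebesgue almost every $\lambda$, the map $T_f$ is ergodic.*

### Previous work

For $d=2$, Conze and Keane [CK] proved ergodicity over every irrational rotation; see also Oren [O]. For general $d$, the only proof I know is that of [BT]. It constructs partial rigidity sets on which a Birkhoff sum of $f$ equals $-1$, and it relies on:

- the ergodicity of Rauzy–Veech induction [M, V1];
- a lemma of Berk, Trujillo and Ulcigrai [BTU] locating $1/2$ in the Rauzy–Veech towers;
- an essential value criterion of Conze and Frączek [CF];
- an analysis of orbits for specially chosen lengths, done separately for odd and even $d$.

Later papers use the same symmetry for other cocycles: linear ones over every ergodic symmetric exchange [BTW], and ones with singularities [BFT]. Typical real-valued step cocycles are treated in [CR, ABT]. Those results do not cover the fixed integer-valued cocycle $f$.

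### What is new

The proof below needs none of the four ingredients above, and it treats all $d$ at once. It also replaces "almost every" by an explicit condition.

Define the *itinerary* of $x$ by $\omega_k(x)=j$ if $T^kx\in I_j$, for $k\in\mathbb Z$. Let $\mathcal P_m$ be the partition of $[0,1)$ according to the word $\omega_0\cdots\omega_{m-1}$, and let $\varepsilon_m$ be the length of its shortest atom. *Boshernitzan's condition* is
$$\limsup_{m\to\infty}\ m\,\varepsilon_m>0.\tag{B}$$

**Theorem 2.** *If $\lambda_1,\dots,\lambda_d$ are rationally independent and (B) holds, then $T_f$ is ergodic.*

We use two classical facts, which concern only the base map $T$.

**Fact 1** (Boshernitzan [B1]). *Condition (B) holds for almost every $\lambda$.*

**Fact 2** (Keane [K], Veech [V2]). *Under the hypotheses of Theorem 2, $T$ has no periodic points and is ergodic for Lebesgue measure.*

Almost every $\lambda$ is rationally independent, so Theorem 2 and Fact 1 imply Theorem 1.

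Sections 2 and 3 prove Theorem 2. The appendix gives short proofs of both facts, and a reader who knows them may skip it. With the appendix included, the deepest result used anywhere is Lebesgue's density theorem.

The use of the reflection $x\mapsto1-x$, and the special role of $1/2$ and of the midpoints of the exchanged intervals, come from [BTU, BT]. Building towers around a marked point and using that measurable functions are nearly constant on most levels is a standard device; see for example [B2]. The new step is Lemma 3, together with its application at two different points.

## 2. Towers around two centres of symmetry

We write $|A|$ for Lebesgue measure. Identities involving reflections, and invariance of sets and functions, are understood modulo null sets.

**Partitions.** Let $D=\{a_1,\dots,a_{d-1}\}$ and $\Gamma=\mathbb Z\lambda_1+\dots+\mathbb Z\lambda_d$. Note that $Tx-x\in\Gamma$ for all $x$. By induction on $m$, the atoms of $\mathcal P_m$ are the half-open intervals obtained by cutting $[0,1)$ at
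$$D\cup T^{-1}D\cup\dots\cup T^{-(m-1)}D,\tag{1}$$
and $T,\dots,T^m$ are translations on each of them.

For $k,l\ge1$, let $\mathcal P_{k,l}=T^k\mathcal P_{k+l}$. This is the partition according to $\omega_{-k}\cdots\omega_{l-1}$. Its atoms are intervals of length at least $\varepsilon_{k+l}$ with endpoints in $\Gamma$. On each of them, $T^i$ is a translation for $-k\le i\le l$.

Since $\varepsilon_m$ is non-increasing, (B) provides $\delta>0$ such that
$$n\,\varepsilon_{4n}\ge\delta\quad\text{for infinitely many }n.\tag{2}$$

**Lemma 1.** *Suppose $T$ has no periodic points. If $K\subset[0,1)$ is an open interval of length at most $\varepsilon_{2n}$, then $K,TK,\dots,T^nK$ are pairwise disjoint. In particular, $\varepsilon_m\to0$.*

*Proof.* Let $1\le k\le n$ and $x\in[0,1)$, and let $C$ be the atom of $\mathcal P_k$ containing $x$. Both $C$ and $T^kC$ are unions of atoms of $\mathcal P_{k,k}$, and their left endpoints differ by $T^kx-x\neq0$. Hence $|T^kx-x|\ge\varepsilon_{2k}\ge|K|$, and so $K\cap T^kK=\emptyset$. ∎

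**Reflections.** Let $Rx=1-x$. On $I_j$ we have $RTx=a_{j-1}+a_j-x$, so $RT$ is an involution preserving each $I_j$. Thus $RI_j=TI_j$, and
$$RT^k=T^{-k}R,\qquad \omega_k(Rx)=\omega_{-1-k}(x)\qquad(k\in\mathbb Z).\tag{3}$$

Let $c=\lambda_d/2$ be the midpoint of $TI_d=[0,\lambda_d)$. We treat the two points $p\in\{1/2,c\}$ together, putting $e=0$ if $p=1/2$ and $e=1$ if $p=c$. In both cases
$$T^eRx=2p-x\qquad(0<x<2p).\tag{4}$$

From here to the end of Section 3, assume the hypotheses of Theorem 2. Since $1/2=\frac12\sum_j\lambda_j$ and $c=\frac12\lambda_d$, rational independence gives $p\notin\Gamma$.

**Lemma 2.** *Let $p\in\{1/2,c\}$ and $n\ge1$, and let $J$ be the open interval of length $\varepsilon_{4n}$ centred at $p$. Then $T^{-1},\dots,T^{-n}$ are translations on $J$, the intervals $T^{-1}J,\dots,T^{-n}J$ are pairwise disjoint, and $f$ is constant on each of them.*

*Proof.* By (3), the map $T^eR$ reverses the word $\omega_{-n-e}\cdots\omega_{n-1}$, so it permutes the atoms of $\mathcal P_{n+e,n}$. Let $C$ be the atom containing $p$. It lies in $[0,2p)$, which is either $[0,1)$ or $TI_d$, and it contains $p$ in its interior because $p\notin\Gamma$. By (4), the mirror image of $C$ about $p$ is an atom overlapping $C$, so it is $C$ itself. Thus $p$ is the midpoint of $C$.

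Since $|C|\ge\varepsilon_{2n+e}\ge\varepsilon_{4n}$, we have $J\subset C$. So $T^k$ is a translation on $J$ for $|k|\le n$. By Lemma 1, the intervals $T^kJ$ with $|k|\le n$ are pairwise disjoint.

Finally, $RJ=T^{-e}J$ by (4). For $1\le k\le n$, the open interval $T^{-k}J$ is therefore disjoint from its mirror image $R(T^{-k}J)=T^{k-e}J$. Hence it does not contain $1/2$, and $f$ is constant on it. ∎

## 3. Proof of Theorem 2

**Lemma 3** (mirror images are equal). *Let $F,G:[0,1)\times\mathbb Z\to\{0,1\}$ be measurable and $T_f$-invariant, and let $p\in\{1/2,c\}$. Suppose that*
$$G(x,r)=F(2p-x,r)\qquad\text{for almost every }x\in(0,p)\text{ and all }r.$$
*Then $G=F$ almost everywhere.*

*Proof.* Take $n$ as in (2) and $J$ as in Lemma 2. Let $\phi_n$ be the map that reflects each of $T^{-1}J,\dots,T^{-n}J$ about its own midpoint and fixes all other points. Let $E_n$ be the union of the left halves of these intervals. Then $|E_n|\ge\delta/2$.

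By Lemma 2, for $1\le k\le n$ the map $T_f^{-k}$ acts on $J\times\mathbb Z$ as a translation $(y,r)\mapsto(y+s_k,r+t_k)$. For almost every $y$ in the left half of $J$, invariance gives
$$G(y+s_k,r+t_k)=G(y,r)=F(2p-y,r)=F(2p-y+s_k,r+t_k).$$
In other words,
$$G(x,r)=F(\phi_nx,r)\qquad\text{for almost every }x\in E_n\text{ and all }r.\tag{5}$$

The maps $\phi_n$ preserve Lebesgue measure and converge uniformly to the identity. Hence $u\circ\phi_n\to u$ in $L^1$ for every $u\in L^1[0,1]$: this is clear for continuous $u$, and follows in general by approximation. By a diagonal argument, we may pass to a subsequence along which
$$F(\phi_nx,r)\to F(x,r)\qquad\text{for almost every }x\text{ and all }r.\tag{6}$$

The points lying in $E_n$ for infinitely many $n$ of this subsequence form a set of measure at least $\delta/2$. By (5) and (6), almost all of them belong to
$$Z=\{x: G(x,r)=F(x,r)\text{ for all }r\}.$$
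The set $Z$ is $T$-invariant because $F$ and $G$ are $T_f$-invariant. Since $T$ is ergodic, $|Z|=1$. ∎

*Proof of Theorem 2.* Let $F$ be the indicator function of a measurable $T_f$-invariant set, and define
$$G(x,r)=F(TRx,r).$$
Since $f(Rx)=-f(x)$, the map $T_f$ sends $(Rx,r+f(x))$ to $(TRx,r)$. So we also have
$$G(x,r)=F(Rx,r+f(x)).\tag{7}$$
The function $G$ is $T_f$-invariant, because $TRT=R$ gives
$$G(Tx,r+f(x))=F(Rx,r+f(x))=G(x,r).$$
The function $F^+(x,r)=F(x,r+1)$ is invariant too. We now apply Lemma 3 twice.

- For $x\in(0,c)$, equation (4) gives $G(x,r)=F(2c-x,r)$. Hence $G=F$.
- For $x\in(0,1/2)$, equation (7) gives $G(x,r)=F^+(1-x,r)$. Hence $G=F^+$.

Thus $F=F^+$, so $F$ depends only on $x$. It is then a $T$-invariant function, and hence constant almost everywhere. ∎

## Appendix. Proofs of the two classical facts

No novelty is claimed here. The idea of treating the lengths of atoms as a flow on a graph of words goes back to Boshernitzan.

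### Proof of Fact 1

Let $\mathbb P$ be normalized Lebesgue measure on the simplex of length vectors. We show that
$$\mathbb P(m\varepsilon_m<\eta)\le d^3\eta\qquad(m\ge2,\ 0<\eta<1/d).\tag{8}$$
Fatou's lemma then gives $\mathbb P(m\varepsilon_m\to0)\le d^3\eta$ for all small $\eta$, which proves Fact 1.

Fix $m$. Divide the simplex into finitely many classes according to the set $L$ of words of length $m$ that occur in itineraries. It suffices to prove (8) conditionally on each class $\Delta_L$ of positive measure. By (1), $\#L\le dm$.

Regard each word of $L$ as a directed edge from its prefix to its suffix of length $m-1$. Let $W$ be the polytope of probability vectors $w$ on $L$ such that
$$\sum_jw(vj)=\sum_jw(jv)\quad\text{for every word }v\text{ of length }m-1,\tag{9}$$
where words outside $L$ are omitted. Let $W^+$ be the set of strictly positive vectors in $W$. Define a linear map $\pi$ by letting $\pi(w)_j$ be the total weight of the words beginning with $j$.

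*Step 1: $\pi$ is a bijection from $W^+$ to $\Delta_L$, and $w$ lists the lengths of the atoms of $\mathcal P_m$ for the exchange with lengths $\pi(w)$.*

Take any $T$ in the class, and write $C_u$ for the atom with word $u$. For each word $v$ of length $m-1$,
$$C_v=\bigcup_jC_{vj}=\bigcup_jTC_{jv}.\tag{10}$$
So $(|C_u|)_{u\in L}$ belongs to $W^+$, and $\pi$ maps it to the length vector of $T$.

Conversely, let $w\in W^+$. Cut $[0,1)$ into half-open intervals $C'_u$ of lengths $w(u)$, in the same order as the $C_u$. Let $T'$ rearrange them in the order of the $TC_u$. The words with a given first letter form a consecutive block, and $T'$ reverses the order of the blocks while keeping the order within each. So $T'$ is the symmetric exchange with lengths $\pi(w)$.

By (10), the sets $\bigcup_jC'_{vj}$ and the sets $\bigcup_jT'C'_{jv}$ form two partitions of $[0,1)$ into intervals, both ordered as the $C_v$. By (9), corresponding intervals have equal lengths, so they coincide. Thus $T'C'_{jv}\subset\bigcup_iC'_{vi}$. Iterating, the $T'$-itinerary of each point of $C'_u$ begins with $u$. So the $C'_u$ are exactly the atoms for $T'$. This shows that $\pi(w)\in\Delta_L$ and that $\pi(w)$ determines $w$.

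*Step 2: the volume estimate.*

By Step 1, $W$ has dimension $d-1$, normalized volume on $W$ corresponds to $\mathbb P(\,\cdot\mid\Delta_L)$, and $\varepsilon_m=\min_uw(u)$.

Let $z$ be a vertex of $W$. By (9), its support contains a simple directed cycle. Let $z'$ be the uniform probability vector on that cycle. Then $z\pm t(z-z')\in W$ for small $t$, so $z=z'$. Hence every nonzero coordinate of a vertex is at least $1/(dm)$.

Triangulate $W$ using only its vertices. If $w\in W^+$ has barycentric coordinates $t_1,\dots,t_d$ in one of the simplices, then
$$\min_uw(u)\ge\frac{\min_it_i}{dm},$$
because each coordinate $u$ is nonzero at some vertex of that simplex. So $m\varepsilon_m<\eta$ forces $t_i<d\eta$ for some $i$. For each $i$, this happens on a proportion $1-(1-d\eta)^{d-1}\le d^2\eta$ of the simplex. Summing over $i$ gives (8). ∎

### Proof of Fact 2

By rational independence, there is a homomorphism $\theta:\Gamma\to\mathbb Z$ with $\theta(\lambda_1)=-1$, $\theta(\lambda_d)=1$, and $\theta(\lambda_j)=0$ otherwise. It equals $-1$ on $D$ and vanishes at $0$ and $1$. The formula for $T$ then gives $\theta(T^kx-x)\ge k$ for all $x$ and all $k\ge1$. Hence $T$ has no periodic points, and $T^kD\cap D=\emptyset$ for $k\ge1$.

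By (1), the cut points of $\mathcal P_n$ lie in $\bigcup_{k\le0}T^kD$. Since $0=Ta_{d-1}$, those of $T^n\mathcal P_n$ lie in $\bigcup_{k\ge1}T^kD$. So these two partitions have no common cut point in $(0,1)$. An open interval $K\subset(0,1)$ of length $\varepsilon_{2n}$ contains at most one cut point of their common refinement $\mathcal P_{n,n}$. It therefore lies in an atom of $\mathcal P_n$ or of $T^n\mathcal P_n$. Consequently, either $TK,\dots,T^nK$ or $T^{-1}K,\dots,T^{-n}K$ are translates of $K$. They are disjoint by Lemma 1.

Suppose $A$ is $T$-invariant and $0<|A|<1$. Let $n$ be large and satisfy (2). Sliding $K$ from a density point of $A$ to a density point of its complement, we find a position where $|A\cap K|=|K|/2$. By invariance, we obtain $n$ disjoint intervals of length $\varepsilon_{2n}$, each exactly half filled by $A$. Their union has measure $n\varepsilon_{2n}\ge\delta$.

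The points belonging to infinitely many of these unions form a set of measure at least $\delta$. Since $\varepsilon_{2n}\to0$, none of them is a density point of $A$ or of its complement. This contradicts Lebesgue's density theorem. ∎
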